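\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ent}{\operatorname{Ent}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated unitary ensemble with arbitrary point charges]{Equilibrium measure for the truncated unitary ensemble with arbitrary point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

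\begin{abstract}
We determine the equilibrium measure of the truncated unitary ensemble with any finite number of point charges. The charges may lie anywhere in the plane, and may be attractive as long as the potential remains confining. The equilibrium potential is the maximum of a function of finitely many variables, built from determinants of Pick type. The maximiser gives the conformal map onto each component of the complement of the droplet, whatever its topology. For repulsive charges on a ray, and for attractive charges of moderate total strength, the droplet is connected and is the unique solution of an algebraic system. For one charge we obtain a closed formula in the whole parameter range. We also show that no algebraic description covers all positions and strengths of two charges.
\end{abstract}

\maketitle

\section{Introduction}

A planar Coulomb gas in an external potential $W$ is a system of $N$ random points with joint density proportional to
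\[
\prod_{j<k}|z_j-z_k|^\beta\prod_{j=1}^N e^{-\frac{\beta N}{2}W(z_j)} .
\]
For large $N$ the points follow the \emph{equilibrium measure} $\mu$, which is the probability measure of least energy
\begin{equation}\label{energy}
\iint\log\frac1{|z-\zeta|}\,d\mu(z)\,d\mu(\zeta)+\int W\,d\mu ;
\end{equation}
see \cite{ST97,HM13}. We write $S$ for its support, the \emph{droplet}.

Let $\D$ be the unit disc, $\T$ its boundary and $\Ch$ the Riemann sphere. Fix $\rho>0$, distinct points $a_1,\dots,a_n\in\C$ and nonzero real numbers $c_1,\dots,c_n$. We study the potential
\begin{equation}\label{W}
W(z)=-\rho\log(1-|z|^2)-2\sum_{j=1}^n c_j\log|z-a_j|,\qquad z\in\D,
\end{equation}
with $W=+\infty$ outside $\D$. Our only standing assumption is that $W:\C\to(-\infty,+\infty]$ is continuous, that is,
\begin{equation}\label{standing}
c_j>0\quad\text{if }|a_j|<1,\qquad c_j>-\rho/2\quad\text{if }|a_j|=1 .
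\end{equation}
Charges with $|a_j|>1$ are unrestricted. For $\beta=2$ and $\rho N=M-N-1$, the gas is the spectrum of an $N\times N$ corner $X$ of a Haar unitary matrix of size $M$, reweighted by $\prod_j|\det(X-a_j)|^{2c_jN}$. Negative $c_j$ correspond to ratios of characteristic polynomials.

Byun, Charlier and Moreillon \cite[Theorem 2.2]{BCM26} found $\mu$ for one repulsive charge inside the disc. (Their variable is $\sqrt{1+\rho}\,z$.) In that case the droplet has one of two topological types, and a candidate for each type can be computed and then verified. With $n\ge2$ charges the droplet can have $2n-2$ components, and in general it does not depend algebraically on the data. We therefore use a method in which the topology is part of the output. It reduces the equilibrium problem to a Nevanlinna--Pick interpolation problem. Table~\ref{table} lists the results.

\begin{table}[h]
\centering
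\begin{tabular}{lll}
\toprule
Charges & Droplet & Result\\
\midrule
arbitrary & any topology & Theorem~\ref{main}\\
attractive, $\sum|c_j|\le1+\rho$ & hyperbolically convex & Theorem~\ref{geom} (a), (c)\\
repulsive, on a line through $0$ & at most two components & Theorem~\ref{geom} (b)\\
repulsive, on a ray from $0$ & connected & Theorem~\ref{geom} (b), (c)\\
one charge, whole range & closed formula & Theorem~\ref{one}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Overview.}\label{table}
\end{table}

\section{Main results}

The droplet is a compact subset of $\D\setminus\{a_1,\dots,a_n\}$, and
\begin{equation}\label{density}
d\mu(z)=\frac{\rho}{(1-|z|^2)^2}\,\mathbf 1_S(z)\,\frac{d^2z}{\pi};
\end{equation}
see \cite[Theorem I.1.3]{ST97} and \cite{HM13}. So the task is to find $S$. Put
\begin{align}
U(z)&=\int\log\frac1{|z-\zeta|^2}\,d\mu(\zeta)+\sum_{j=1}^nc_j\log\frac1{|z-a_j|^2}-\ell,\label{U}\\
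H(z)&=U(z)-\rho\log(1-|z|^2),\notag
\end{align}
where $\ell$ is the Robin constant. The Euler--Lagrange conditions, which characterise $\mu$ and $\ell$, read
\begin{equation}\label{EL}
H=0\ \text{ on }S,\qquad H\ge0\ \text{ on }\D .
\end{equation}
Let $S^*=\{z\in\D:H(z)=0\}$. We regard infinity as one more charge:
\[
c=\sum_{j=1}^nc_j,\qquad a_0=\infty,\qquad c_0=-(1+\rho+c).
\]
An index $j\in\{0,\dots,n\}$ is \emph{exterior} if $a_j\notin\D$. For $a\in\D$ and $t>0$, let
\[
B(a,t)=\big\{z\in\D:\rho|z-a|^2<t(1-|a|^2)(1-|z|^2)\big\}.
\]
This is the hyperbolic disc with centre $a$ that has mass $t$ for the measure $\rho(1-|z|^2)^{-2}d^2z/\pi$.

\subsection{Equilibrium measure for arbitrary charges}

A \emph{circle domain} $D$ of connectivity $k$ is obtained from $\D$ by removing $k-1$ disjoint closed discs contained in $\D\setminus\{0\}$. Denote their centres by $\delta_l$. Let $g(w,w')$ be the Green function of $D$, with singularity $-\log|w-w'|$, and let $\omega$ be the harmonic measure at $0$. For $\chi\in\R^{k-1}$, let $K_\chi$ be the reproducing kernel of the Hardy space $\HH^2$ of $D$ for the norm
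\[
\Big(\int_{\partial D}|h|^2v_\chi\,d\omega\Big)^{1/2},\qquad v_\chi(w)=\prod_{l=1}^{k-1}|1-w/\delta_l|^{2\chi_l}.
\]
For $k=1$ the kernel is $1/(1-w\overline{w'})$. For $k\ge2$ it has an expression in theta functions \cite{BC96}, which the proofs do not use.

\begin{defn}[Configurations]\label{config}
A \emph{configuration} $\CC$ consists of
\begin{itemize}
\item a circle domain $D$ of connectivity $k\le\max\{1,2n-2\}$;
\item a set $J\subset\{0,\dots,n\}$ containing either all exterior indices or none;
\item distinct nodes $w_j\in D\setminus\{0\}$, $j\in J$.
\end{itemize}
Let $\kappa=1$ if $0\in J$, and $\kappa=0$ otherwise. Given $z\in\C$, add an index $*$ with $w_*=0$ and $a_*=z$. Put $(\alpha_0,\beta_0)=(1,0)$, and $(\alpha_j,\beta_j)=(a_j,1)$ for $j\ne0$. With rows and columns indexed by $J\cup\{*\}$, define $\mathsf A=\operatorname{diag}(\alpha_j)$, $\mathsf B=\operatorname{diag}(\beta_j)$ and
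\[
\mathsf K_\chi=\big(K_\chi(w_i,w_j)\big),\qquad
\mathsf M_\chi=\mathsf B^*\mathsf K_\chi^{-1}\mathsf B-\mathsf A^*\mathsf K_\chi^{-1}\mathsf A .
\]
A prime on a matrix means that the row and column $*$ are deleted. An empty determinant equals $1$.

We call $\CC$ \emph{admissible at $z$} if, for every $\chi$, the matrix $\mathsf M_\chi$ is invertible and has exactly $\kappa$ negative eigenvalues. In this case we set
\begin{equation}\label{Lambda}
m=\min_{\chi\in[0,1]^{k-1}}\frac{\det\mathsf M_\chi}{\det\mathsf M_\chi'},\qquad
\Lambda_z(\CC)=\rho\log m+2\sum_{j\in J}c_j\,g(w_j,0).
\end{equation}
With a minimising $\chi$, the row vector $\mathsf k(w)=(K_\chi(w,w_j))_j$ and the unit vector $e_*$, we also set
\begin{equation}\label{fC}
f_\CC(w)=\frac{\mathsf k(w)\,\mathsf K_\chi^{-1}\mathsf A\,\mathsf M_\chi^{-1}e_*}{\mathsf k(w)\,\mathsf K_\chi^{-1}\mathsf B\,\mathsf M_\chi^{-1}e_*}.
\end{equation}
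(Section~\ref{sec:ent} shows that $m>0$ and that $f_\CC$ does not depend on the choice of minimiser.)
\end{defn}

For $n\ge2$, a configuration involves at most $8n-7$ real parameters.

\begin{thm}[\textbf{Equilibrium measure for arbitrary charges}]\label{main}
Let $\rho>0$, assume \eqref{standing}, and let $z\in\C\setminus\{a_1,\dots,a_n\}$.
\begin{itemize}
\item[(a)] \textup{\textbf{(Potential)}} We have
\begin{equation}\label{formula}
U(z)=\max\{\Lambda_z(\CC):\CC\text{ admissible at }z\}.
\end{equation}
\item[(b)] \textup{\textbf{(Droplet)}} If $z\in\D$, then $z\in S^*$ if and only if $\Lambda_z(\CC)\le\rho\log(1-|z|^2)$ for all admissible $\CC$. The droplet $S$ is obtained from $S^*$ by deleting its isolated points, of which there are finitely many.
\item[(c)] \textup{\textbf{(Conformal maps)}} Let $z\notin S^*$, and let $\CC$ be any maximiser in \eqref{formula}. Then $f_\CC$ maps $D$ conformally onto the component $\Omega$ of $\Ch\setminus S$ that contains $z$. Moreover, $J=\{j:a_j\in\Omega\}$, $f_\CC(w_j)=a_j$ and $f_\CC(0)=z$. In particular, the maximiser is unique up to conformal equivalence.
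\end{itemize}
\end{thm}

Every component of $\Ch\setminus S$ contains one of $a_0,\dots,a_n$, and $S^*$ misses $B(a_j,c_j)$ when $a_j\in\D$ (Lemmas~\ref{structure} and~\ref{discs}). It is therefore enough to apply (c) at one point outside $\D$ and at one point of each disc $B(a_j,c_j)$. Thus at most $n+1$ maximisations give the entire droplet.

For connected droplets all the functions involved are elementary.

\begin{cor}[\textbf{Connected droplets}]\label{connected}
Suppose that $S$ is connected, and let
\[
\mathsf P=\Big(\frac{\overline{\beta_i}\beta_j-\overline{\alpha_i}\alpha_j}{1-\overline{w_i}w_j}\Big)_{i,j\in J\cup\{*\}}
\]
be the Pick matrix. Then
\[
e^{U(z)}=\max\ \Big(\frac{\det\mathsf P}{\det\mathsf P'}\Big)^{\rho}\prod_{j\in J}|w_j|^{-2(c_j+\rho)},
\]
where the maximum is over configurations with $D=\D$ for which $\mathsf P$ is invertible and has exactly $\kappa$ negative eigenvalues. For $z\notin S^*$, the Riemann map of the component containing $z$ is given at any maximiser by
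\begin{equation}\label{bary}
f_\CC(w)=\sum_j\frac{\alpha_jx_j}{w-w_j}\Big/\sum_j\frac{\beta_jx_j}{w-w_j},\qquad x=\mathsf P^{-1}e_* .
\end{equation}
\end{cor}

The formula for the potential extends to the weak non-unitarity regime $\rho=0$. There we take $W=-2\sum_jc_j\log|z-a_j|$ on $\overline\D$ and $W=+\infty$ elsewhere, and we define $U$ by \eqref{U}.

\begin{cor}[\textbf{Weak non-unitarity}]\label{weak}
Suppose that $c_j>0$ whenever $|a_j|\le1$. Then \eqref{formula} holds for $\rho=0$ with a supremum in place of the maximum. As $\rho\downarrow0$, the equilibrium measures converge weakly to the one for $\rho=0$.
\end{cor}

\subsection{Attractive and collinear charges}

We next give two families, with any number of charges, in which the droplet is connected and the maximisation can be replaced by algebraic equations. For a rational function $f$ put $f^\#(w)=\overline{f(1/\overline w)}$. Let $\C_+$ be the upper half-plane.

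\begin{defn}[Rational candidates]
Consider finitely many rational functions $f$, each univalent in $\D$ with $|f|<1$ on $\T$. Suppose that the domains $f(\D)$ are disjoint and together contain $a_0,\dots,a_n$. Suppose also that, for each $f$, the function
\begin{equation}\label{residues}
\frac{\rho f^\#f'}{1-ff^\#}
\end{equation}
is holomorphic in $\D$ except for at most simple poles at the points $f^{-1}(a_j)$, with residue $c_j$ for $j\ge1$ and $-(1+c)$ for $j=0$. The complement of the union of the domains $f(\D)$ is then called a \emph{rational candidate}.
\end{defn}

\begin{thm}[\textbf{Convexity and algebraic characterisation}]\label{geom}
Let $\rho>0$.
\begin{itemize}
\item[(a)] Suppose that $|a_j|>1$ for all $j$ and that
\begin{equation}\label{attr}
2\re\sum_{j=1}^n\frac{c_j\zeta}{a_j-\zeta}\le1+\rho,\qquad\zeta\in\T .
\end{equation}
This holds, in particular, if $c_1,\dots,c_n<0$ and $\sum_{j\ge1}|c_j|\le1+\rho$. Then $S$ is convex in the hyperbolic metric of $\D$.
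\item[(b)] Suppose that $a_j\in\R$ and $c_j>0$ for $1\le j\le n$. Then $S\cap\C_+$ is convex in the hyperbolic metric of $\C_+$. Hence $S$ is connected if it meets $\R$, and has exactly two components otherwise. If all $a_j\ge0$, then $S$ is connected.
\item[(c)] In case \textup{(a)} there is exactly one rational candidate, namely $S$. In case \textup{(b)}, a rational candidate symmetric about $\R$ exists if and only if $S$ is connected, and it then equals $S$.
\end{itemize}
\end{thm}

\subsection{A single charge}

\begin{thm}[\textbf{One charge in the whole parameter range}]\label{one}
Let $\rho>0$, $n=1$, $a_1=a\ge0$ and $c_1=c$, and assume \eqref{standing}.
\begin{itemize}
\item[(a)] If $a<1$ and $B(a,c)\subset B(0,1+c)$, then $S=\overline{B(0,1+c)}\setminus B(a,c)$.
\item[(b)] If $c=-(1+\rho)$, then $S=\overline{B(1/a,1)}$.
\item[(c)] In all other cases, put $T=1+\rho+2c$ and let $s$ be the smallest positive root of
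\begin{equation}\label{quartic}
\frac{a^2}{s^2}+\frac{\rho^2(1-a^2)}{(1-s)^2}=T^2 .
\end{equation}
Define
\[
b=\frac{\sqrt s}{a},\qquad R=\frac{1+Ts}{2(1+\rho+c)\sqrt s},\qquad\lambda=\frac{(1-R\sqrt s)(1-b^2)}{1-s}.
\]
Then $\Ch\setminus S$ is the conformal image of $\D$ under
\begin{equation}\label{fone}
f(w)=\frac1w\cdot\frac{R(w-b)-\lambda\sqrt s\,w}{w-b-\lambda w}.
\end{equation}
\end{itemize}
\end{thm}

One might hope for a similar algebraic answer for every $n$, or at least for a smaller class of domains in Definition~\ref{config}. The next result rules out both.

\begin{prop}[\textbf{Limits of simplification}]\label{sharp}
\leavevmode
\begin{itemize}
\item[(a)] For every $\rho>0$ and $n\ge2$ there are $n$ repulsive charges in $\D$ for which $\Ch\setminus S$ is a domain of connectivity $2n-2$. Hence \eqref{formula} fails if the bound on $k$ is lowered.
\item[(b)] For $n=2$, the set of all $(\rho,a_1,a_2,c_1,c_2,z)$ with $z\in S$ is not semialgebraic.
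\end{itemize}
\end{prop}

By (b) and the Tarski--Seidenberg theorem, no finite system of polynomial equations and inequalities describes all two-charge droplets, even with auxiliary unknowns. For this reason the general answer is an extremal problem rather than an algebraic formula.

\subsection{Related work and discussions}

\begin{rem}[Comparison with \cite{BCM26}]
Theorem 2.2 of \cite{BCM26} is the case $n=1$, $c>0$, $a<1$. Its post-critical part is Theorem~\ref{one}~(a). Its pre-critical part uses a sextic coupled to a second equation, which the quartic \eqref{quartic} replaces. The parameters of \cite{BCM26} are $\mathsf R=\sqrt{1+\rho}\,R$ and $\mathsf Q=(1-\lambda)/b$. For instance, $\rho=8$, $a=1/6$ and $c=2.47$ give $\mathsf Q\approx0.750$, as in Figure 2 (F) of that paper. For $a<1$, equation \eqref{quartic} is a reparametrisation of the equation for the edge of the constrained Wachter law in \cite{BCMS25}, which suggested its form. The function \eqref{residues}, and the idea of showing that critical points of $H$ outside a candidate are saddles, also come from \cite{BCM26}.
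\end{rem}

\begin{rem}[Other models with point charges]
Explicit droplets are known for the Ginibre ensemble with one charge \cite{BBLM15}, and with two equal symmetric charges in part of the parameter range \cite{KKL25}. On the sphere they are known for two charges \cite{BFL25} and for symmetric arrangements \cite{CK22}. For general charges on the sphere, Legg and Dragnev \cite{LD21} showed that the complement of the droplet consists of quadrature domains. Lemma~\ref{structure} is the hyperbolic counterpart of that fact, combined with the connectivity bound of Lee and Makarov \cite{LM16}. Theorem~\ref{main} identifies the domains. The use of a disc packing in Proposition~\ref{sharp}~(a) follows \cite{LM16}.
\end{rem}

\begin{rem}[Origins of the method]
Expressing an extremal potential as an envelope over analytic discs is an idea of Poletsky. It was developed for Siciak--Zahariuta functions in \cite{LS05,MS07}, where the envelope runs over an infinite-dimensional family. Entropy maximisation for interpolation problems in the disc goes back to Arov and Krein \cite{AK81}, and the kernels $K_\chi$ are those of Abrahamse's interpolation theorem \cite{Ab79}. We prove the version we need in Section~\ref{sec:ent}. Theorem~\ref{geom}~(b) is an analogue of results of Gustafsson and Sakai on the Euclidean obstacle problem \cite{GS03,GS11}; the second of these papers also uses a degree argument.
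\end{rem}

\subsection{Outline of the proof}

Let $f$ be meromorphic on a circle domain, with $|f|<1$ on the boundary and $f(w_j)=a_j$. The mean value inequality for $U\circ f$ bounds $U(f(0))$ from below. For fixed nodes, the bound depends on $f$ only through the entropy $\int\log(1-|f|^2)\,d\omega$. The largest possible entropy is computed in Section~\ref{sec:ent}, and it gives the determinants in \eqref{Lambda}. The bound is an equality for the conformal maps onto the components of $\Ch\setminus S$, whose connectivity is controlled in Section~\ref{sec:prelim}. Section~\ref{sec:main} combines these facts. The remaining sections prove Theorems~\ref{geom} and~\ref{one} and Proposition~\ref{sharp}.

\section{The complement of the droplet}\label{sec:prelim}

Since $\mu$ has bounded density, $U$ is $C^1$ away from the charges. Define
\begin{equation}\label{G}
G(z)=\int\frac{d\mu(\zeta)}{z-\zeta}+\sum_{j=1}^n\frac{c_j}{z-a_j},\qquad
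\overline{\sigma(z)}=\frac{G(z)}{\rho+zG(z)} .
\end{equation}
The map $\sigma:\Ch\to\Ch$ is continuous, and it is antimeromorphic outside $S$. In $\D$ we have
\begin{equation}\label{dH}
\partial H=\frac{\rho\overline z}{1-|z|^2}-G=\frac{\rho\overline z}{1-z\overline z}-\frac{\rho\overline\sigma}{1-z\overline\sigma}.
\end{equation}
So the critical points of $H$ are the fixed points of $\sigma$ in $\D$. By \eqref{EL}, $\sigma(z)=z$ on $S^*$.

A \emph{quadrature domain} is a domain $\Omega\subsetneq\Ch$, with $\infty\notin\partial\Omega$ and $\Omega=\operatorname{int}\overline\Omega$, that carries an antimeromorphic map $\sigma$ extending continuously by the identity to $\partial\Omega$. We use three known properties of such domains.
\begin{itemize}
\item[(Q1)] There is a conformal map $f$ from a circle domain $D$ onto $\Omega$. It extends meromorphically to the Schottky double of $D$ by $f\circ\iota=\sigma\circ f$, where $\iota$ is the anticonformal involution of the double. See \cite{Gu83} or \cite[Section 2]{RM25}.
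\item[(Q2)] If this extension has degree $d$, then $\Omega$ has connectivity at most $\max\{1,2d-4\}$. See \cite[Theorems A1, A2]{LM16} and the sentence on low orders that follows them. The order used there is $d$ for bounded $\Omega$ and $d-1$ otherwise.
\item[(Q3)] The map $\sigma$ has finitely many fixed points in $\Omega$ \cite{Gu88}. (A M\"obius map reduces the unbounded case to the bounded one.)
\end{itemize}

\begin{lem}\label{structure}
The droplet is the closure of its interior. Each component of $\Ch\setminus S$ is a quadrature domain of connectivity at most $\max\{1,2n-2\}$, and contains one of $a_0,\dots,a_n$. The map $\sigma$ has finitely many fixed points outside $S$. In particular, $S^*\setminus S$ is finite.
\end{lem}

\begin{proof}
Near $\partial S$, the function $\overline\sigma$ is holomorphic outside $S$, continuous, and equal to $\overline z$ on $\partial S$. By Sakai's regularity theorem \cite{Sa91}, such a boundary is locally contained in finitely many analytic arcs, so it has zero area. As $S$ is the support of \eqref{density}, it is the closure of its interior. Hence every component $\Omega$ of $\Ch\setminus S$ satisfies $\Omega=\operatorname{int}\overline\Omega$, and is a quadrature domain.

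Take $f$ and $d$ as in (Q1) and (Q2). The functions $f$ and $1/\overline{f\circ\iota}$ both have degree $d$. They differ on $\partial D$, where $|f|<1$. As maps into $\Ch$, they therefore agree at exactly $2d$ points, counted with multiplicity. By symmetry under $\iota$, exactly $d$ of these lie in $D$. They correspond to the fixed points in $\Omega$ of
\begin{equation}\label{tau}
\tau(z)=1/\overline{\sigma(z)}=z+\rho/G(z).
\end{equation}
The finite fixed points of $\tau$ are the poles of $G$, and they are simple. Since $zG(z)\to1+c$, infinity is fixed only if $c_0\ne0$. Its multiplier is then $(1+c)/(1+c+\rho)\ne1$, so it is simple as well. Thus $\Omega$ contains at least $d\ge1$ of the points $a_0,\dots,a_n$. There are at most $n+1$ components, and (Q2) and (Q3) finish the proof.
\end{proof}

\begin{lem}\label{discs}
If $a_j\in\D$, then $H>0$ on $B(a_j,c_j)$. If $c_1,\dots,c_n>0$, then $H>0$ on $\D\setminus\overline{B(0,1+c)}$. If all $a_1,\dots,a_n$ lie in $\D$ and the discs $B(a_j,c_j)$ are disjoint subsets of $B(0,1+c)$, then
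\[
S=\overline{B(0,1+c)}\setminus\bigcup_{j=1}^nB(a_j,c_j).
\]
\end{lem}

\begin{proof}
The function $\phi_t(r)=-\rho\log(1-r^2)-t\log r^2$ has a strict minimum on $(0,1)$ at $r^2=t/(\rho+t)$. Let $\zeta=(z-a_j)/(1-\overline{a_j}z)$. Then $H-\phi_{c_j}(|\zeta|)$ is superharmonic in $\D$. It is at least $-\min\phi_{c_j}$ on $\partial B(a_j,c_j)$, hence also inside. This proves the first claim.

The second follows in the same way, because $H-\phi_{1+c}(|z|)=U+(1+c)\log|z|^2$ is superharmonic on $\Ch\setminus\{0\}$. In the last claim, the set on the right contains $S$, has mass one and is the closure of its interior. By \eqref{density} it equals $S$.
\end{proof}

\section{Interpolation with maximal entropy}\label{sec:ent}

Fix $D$, $J$ and the nodes as in Definition~\ref{config}. In this section the values $a_j$ with $j\ne0$ may be any complex numbers. Write $g_0=g(w_0,0)$ if $\kappa=1$, and $g_0=0$ otherwise.

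Let $\FF$ be the set of functions $f$, meromorphic near $\overline D$, such that
\begin{itemize}
\item $|f|<1$ on $\partial D$;
\item $f$ has no pole in $D$, except possibly a simple pole at $w_0$ when $\kappa=1$;
\item $f(w_j)=a_j$ for all $j\in(J\cup\{*\})\setminus\{0\}$.
\end{itemize}
For $f\in\FF$ put $\Ent(f)=\int\log(1-|f|^2)\,d\omega$.

\begin{prop}\label{entropy}
The set $\FF$ is nonempty if and only if $\CC$ is admissible. In that case
\[
\max_{f\in\FF}\Ent(f)=\log m-2g_0,
\]
and $f_\CC$ is the only maximiser.
\end{prop}

\begin{proof}
\emph{Step 1: the meaning of $m$.} Let $\HH_0=\{q\in\HH^2:q(w_0)=0\}$ if $\kappa=1$, and $\HH_0=\HH^2$ otherwise. For a positive continuous weight $v$ on $\partial D$, write $\|\cdot\|_v$ for the norm of $L^2(v\,d\omega)$. For $q\in\HH_0$ put
\begin{equation}\label{Qv}
\QQ_v(q)=\|q\|_v^2-\min\big\{\|p\|_v^2:p\in\HH^2,\ p(w_j)=a_jq(w_j)\text{ for }j\ne0\big\}.
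\end{equation}
For $v=v_\chi$, the function of least norm with values $y=(y_j)$ at the nodes is $\mathsf k(w)\mathsf K_\chi^{-1}y$, and its squared norm is $y^*\mathsf K_\chi^{-1}y$. Hence
\begin{equation}\label{form}
\min\big\{\QQ_{v_\chi}(q):q\in\HH_0,\ q(w_j)=y_j\text{ for }j\ne0\big\}=\max_{y_0}\ y^*\mathsf M_\chi y .
\end{equation}
Here $y_0$ stands for $p(w_0)$, and the maximum is omitted if $\kappa=0$. If $\kappa=1$, then $(\mathsf M_\chi)_{00}<0$ and the right side is the form given by the Schur complement of this entry.

So $\CC$ is admissible exactly when the form \eqref{form} is positive definite for every $\chi$. In that case
\[
m_\chi:=\frac{\det\mathsf M_\chi}{\det\mathsf M'_\chi}=\min\{\QQ_{v_\chi}(q):q\in\HH_0,\ q(0)=1\}>0,
\]
and the extremum is attained at $y=m_\chi\mathsf M_\chi^{-1}e_*$. The number $m_\chi$ is continuous in $\chi$. Multiplying $p$ and $q$ by $1-w/\delta_l$ shows that it has period $1$ in each $\chi_l$. Thus $m$ is its minimum over all of $\R^{k-1}$.

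\emph{Step 2: the upper bound.} Let $f\in\FF$ and $q\in\HH_0$. Then $fq$ is a competitor for $p$ in \eqref{Qv}. Since $\int\log v_\chi\,d\omega=0$, Jensen's inequality and the Poisson--Jensen inequality give
\begin{equation}\label{chain}
\QQ_{v_\chi}(q)\ge\int(1-|f|^2)|q|^2v_\chi\,d\omega\ge e^{\Ent(f)+2g_0}|q(0)|^2 .
\end{equation}
The first inequality shows that $\CC$ is admissible. The two together show that $\Ent(f)\le\log m-2g_0$.

\emph{Step 3: variation of the weight.} Now assume that $\CC$ is admissible. Let $\chi$ be a minimiser and $v=v_\chi$. Let $q$ and $p$ be the extremal functions from Step 1, so that $q(0)=1$, $\|q\|_v^2-\|p\|_v^2=m$ and $f_\CC=p/q$.

These functions are combinations of kernels, and the kernels are holomorphic near $\overline D$. Indeed, $v\,d\omega=\psi(\zeta)\,d\zeta$ with $\psi$ real analytic and nowhere zero. By Cauchy's formula and the F. and M. Riesz theorem \cite{Fi83}, the function $\psi(\zeta)\overline{K_\chi(\zeta,w)}-(2\pi i(\zeta-w))^{-1}$ belongs to $\HH^2$. So both $K_\chi(\cdot,w)$ and its conjugate are boundary values of Hardy functions in a collar of $\partial D$, and Schwarz reflection applies.

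Let $h$ be real and harmonic near $\overline D$. Removing the periods of its conjugate, we can write $e^h=e^{h(0)}v_{\chi'}|\phi|^2$, where $\phi$ is holomorphic and zero-free near $\overline D$ and $\phi(0)=1$. For every $\tilde q\in\HH_0$ it follows that
\begin{equation}\label{weights}
\QQ_{ve^h}(\tilde q)=e^{h(0)}\QQ_{v_{\chi+\chi'}}(\phi\tilde q)\ge m\,e^{h(0)}|\tilde q(0)|^2 .
\end{equation}

Let $v_\epsilon=ve^{\epsilon h}$. The competitors in \eqref{Qv} are $p+r$, where $r(w_j)=0$ for $j\ne0$. Every such $r$ is orthogonal to $p$ for the weight $v$, so $|\langle p,r\rangle_{v_\epsilon}|\le C|\epsilon|\,\|r\|_{v_\epsilon}$. Hence $\min_r\|p+r\|_{v_\epsilon}^2=\|p\|_{v_\epsilon}^2+O(\epsilon^2)$, and \eqref{weights} gives
\[
\int(|q|^2-|p|^2)\,ve^{\epsilon h}\,d\omega+O(\epsilon^2)\ge m\,e^{\epsilon h(0)} .
\]
The two sides agree at $\epsilon=0$, so their first-order terms agree:
\[
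\int h\,(|q|^2-|p|^2)\,v\,d\omega=m\,h(0)=m\int h\,d\omega .
\]
The boundary values of $h$ can be any real analytic function. Therefore
\begin{equation}\label{const}
(|q|^2-|p|^2)\,v=m\quad\text{on }\partial D .
\end{equation}

\emph{Step 4: the zeros of $q$.} By \eqref{const}, $q$ does not vanish on $\partial D$. Suppose that $q$ has a zero $\zeta\in D$ in addition to the simple zero required by $\HH_0$, if there is one. Then $\tilde q=q/(w-\zeta)$ lies in $\HH_0$. The function $h=2\log|w-\zeta|+2g(w,\zeta)$ is harmonic near $\overline D$, and $e^h=|w-\zeta|^2$ on $\partial D$. If $\tilde p$ is a competitor for $\tilde q$, then $(w-\zeta)\tilde p$ is a competitor for $q$. Thus $\QQ_{ve^h}(\tilde q)\le\QQ_v(q)=m$. But \eqref{weights} gives $\QQ_{ve^h}(\tilde q)\ge me^{2g(0,\zeta)}>m$, a contradiction.

It follows that $f_\CC=p/q\in\FF$. By \eqref{const} and the Poisson--Jensen formula,
\[
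\Ent(f_\CC)=\log m-\int\log|q|^2\,d\omega=\log m-2g_0 .
\]
Finally, if $f\in\FF$ has this entropy, then \eqref{chain} is an equality for the extremal $q$. So $fq$ is the competitor of least norm, that is, $fq=p$.
\end{proof}

\begin{lem}\label{pick}
Let $D=\D$. Then $\mathsf M$ is congruent to $\mathsf P$. If $\CC$ is admissible, then
\[
m=\frac{\det\mathsf P}{\det\mathsf P'}\prod_{j\in J}|w_j|^{-2},
\]
and $f_\CC$ is given by \eqref{bary}.
\end{lem}

\begin{proof}
Let $L$ be the Blaschke product with simple zeros at all the nodes, including $w_*=0$. Put $x_j=y_j/L'(w_j)$. The function $L(w)\sum_jx_j/(w-w_j)$ takes the values $y_j$ at the nodes and is orthogonal to $L\HH^2$. It is therefore the interpolant of least norm. Its squared norm is $\sum_{i,j}\overline{x_i}x_j/(1-\overline{w_i}w_j)$. Hence $y^*\mathsf My=x^*\mathsf Px$. Since $|L'(0)|=\prod_{j\in J}|w_j|$, the lemma follows.
\end{proof}

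\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{A comparison inequality}

Let $\CC$ be admissible at $z$, and let $f\in\FF$. Define
\begin{equation}\label{Psi}
\Psi(w)=U(f(w))-2\sum_{j\in J\setminus\{0\}}c_j\,g(w,w_j)+2\kappa(1+c)\,g(w,w_0).
\end{equation}

\begin{lem}\label{compare}
The function $\Psi$ extends to a superharmonic function on $D$, and
\begin{equation}\label{ineq}
U(z)\ge\rho\,(\Ent(f)+2g_0)+2\sum_{j\in J}c_j\,g(w_j,0).
\end{equation}
Equality holds if and only if $\Psi$ is harmonic and $f(\partial D)\subset S^*$.
\end{lem}

\begin{proof}
Away from the charges $U$ is superharmonic. So we only need to examine $\Psi$ at $w_0$ and at the preimages of the charges.

If $a_j\in\D$, then $c_j>0$. At a zero $w'$ of $f-a_j$ of order $\nu$, the singular part of $\Psi$ is $-2c_j\nu'\log|w-w'|$. Here $\nu'=\nu-1$ if $j\in J$ and $w'=w_j$, and $\nu'=\nu$ otherwise. This is superharmonic.

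Suppose that $f$ has a pole. Since $|f|<1$ on $\partial D$, the argument principle shows that $f$ takes each value in $\Ch\setminus\D$ exactly once. All exterior indices belong to $J$, so each exterior $a_j$ is attained only at $w_j$, and simply. The singularities of $\Psi$ at these nodes cancel, whatever the sign of $c_j$. For $j=0$ we use $U(\zeta)=-(1+c)\log|\zeta|^2-\ell+o(1)$ as $\zeta\to\infty$.

Suppose that $f$ has no pole. Then $f(D)\subset\D$, so no exterior charge is attained. If nevertheless $\kappa=1$, then $0$ must be the only exterior index. In that case $1+c>0$, and the last term of \eqref{Psi} is superharmonic but not harmonic.

Thus $\Psi$ is superharmonic. It is lower semicontinuous up to $\partial D$, where it equals $H\circ f+\rho\log(1-|f|^2)$. Hence
\[
\Psi(0)\ge\int H\circ f\,d\omega+\rho\Ent(f)\ge\rho\Ent(f).
\]
Since $1+c=-c_0-\rho$, this is \eqref{ineq}, with the stated case of equality.
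\end{proof}

\subsection{Proof of Theorem~\ref{main} (a) and (b)}

Apply Lemma~\ref{compare} to $f_\CC$. By Proposition~\ref{entropy}, $U(z)\ge\Lambda_z(\CC)$ for every admissible $\CC$.

If $z\in S$, take $D=\D$ and $J=\emptyset$. Then $m=1-|z|^2$ and $\Lambda_z(\CC)=U(z)$.

If $z\notin S$, let $\Omega$ be the component of $\Ch\setminus S$ containing $z$. By Lemma~\ref{structure} and (Q1), there is a conformal map $f:D\to\Omega$, meromorphic near $\overline D$, where $D$ has connectivity at most $\max\{1,2n-2\}$. After an automorphism of $\D$ we may assume $f(0)=z$. Let $J=\{j:a_j\in\Omega\}$ and $w_j=f^{-1}(a_j)$. The set $\Ch\setminus\D$ lies in a single component of $\Ch\setminus S$, so this is a configuration. Moreover $f\in\FF$, so the configuration is admissible.

For this $f$, the function $\Psi$ is harmonic and $f(\partial D)\subset S$. Thus \eqref{ineq} is an equality, and Proposition~\ref{entropy} gives $U(z)\le\Lambda_z(\CC)$. This proves (a). Part (b) follows from (a), \eqref{EL} and Lemma~\ref{structure}. \qed

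\subsection{Proof of Theorem~\ref{main} (c)}

Let $\CC$ be a maximiser and $f=f_\CC$. By Lemma~\ref{compare}, $\Psi$ is harmonic and $f(\partial D)\subset S^*$. As $f(0)=z\notin S^*$, the function $f$ is not constant.

The Laplacian of $U$ is strictly negative in the interior of $S$. So the open set $f(D)$ misses this interior, and therefore misses its closure $S$. Hence $f(D)\subset\Omega$. Since $S^*\setminus S$ is finite, all but finitely many points of $\partial D$ are mapped into $S$. By continuity, all of them are. Thus $f:D\to\Omega$ is proper.

By Lemma~\ref{structure}, $\Omega$ contains some $a_j$. The proof of Lemma~\ref{compare} shows that, when $\Psi$ is harmonic, $f$ takes the value $a_j$ exactly once (at $w_j$) if $j\in J$, and never otherwise. So $f$ has degree one and $J=\{j:a_j\in\Omega\}$. \qed

\subsection{Proofs of the corollaries}

If $S$ is connected, then every component of $\Ch\setminus S$ is simply connected. So Corollary~\ref{connected} follows from the preceding proofs and Lemma~\ref{pick}.

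For Corollary~\ref{weak}, we show the dependence on $\rho$ by an index. Admissibility does not involve $\rho$, and
\[
\Lambda^\rho_z(\CC)=\Lambda_z^0(\CC)+\rho\Ent(f_\CC),\qquad \Ent(f_\CC)\le0 .
\]
So $U_\rho$ increases to $U_*=\sup_\CC\Lambda^0_z(\CC)$ as $\rho\downarrow0$. The function $U_0$ is superharmonic in $\D$ and nonnegative there quasi-everywhere, hence everywhere. The proof of \eqref{ineq} therefore applies with $\rho=0$ and gives $U_*\le U_0$.

For the reverse inequality, put $V_\rho(z)=\int\log|z-\zeta|^2d\mu_\rho(\zeta)+\ell_\rho$. These functions decrease to a subharmonic function $V_*\ge V_0$, and $V_*\le\log|z|^2+O(1)$ at infinity. By \eqref{EL}, $V_*\le W_0$ in $\D$. The same bound holds on $\T$, because $\D$ is not thin at its boundary points. But $V_0$ majorises every subharmonic function with these properties \cite[Theorem I.4.1]{ST97}. Hence $V_*=V_0$ and $U_*=U_0$. Taking Laplacians gives $\mu_\rho\to\mu_0$. \qed

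\section{Proof of Theorem~\ref{geom}}

Let $\Pi=\D$ in case (a) and $\Pi=\C_+$ in case (b). Closures are taken in $\Ch$. In case (b), $\mu$ is symmetric about $\R$ by uniqueness. For $|z|=1$ we have
\begin{equation}\label{poisson}
2\re\frac z{z-\zeta}=1+\frac{1-|\zeta|^2}{|z-\zeta|^2}.
\end{equation}
This shows that \eqref{attr} holds for attractive charges of total strength at most $1+\rho$.

\begin{lem}\label{invariance}
We have $\sigma(\Pi)\subset\overline\Pi$. Moreover, let $z'\in\Pi$ be an interior point of $S$, and let $\varphi:\Pi\to\D$ be a M\"obius bijection with $\varphi(z')=0$. Then
\begin{equation}\label{Theta}
\Theta:=\log|\varphi\circ\sigma|-\log|\varphi|\le0\quad\text{in }\Pi\setminus S .
\end{equation}
\end{lem}

\begin{proof}
In case (a), \eqref{attr} and \eqref{poisson} give $\rho+2\re(zG)>0$ on $\T$. On $S$ we have $\rho+zG=\rho/(1-|z|^2)$. By the minimum principle, $\re(\rho+zG)>0$ throughout $\overline\D$, so $\overline\sigma$ is holomorphic in $\D\setminus S$. On $\T$,
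\[
|\rho+zG|^2-|G|^2=\rho\,(\rho+2\re(zG))>0 .
\]
Hence $|\sigma|<1$ on $\T\cup S$, and therefore in $\D$.

In case (b), fix $y$ with $\im y<0$ and put $G_y=G+\rho/(z-y)$. By \eqref{tau}, $G_y(z)=0$ exactly when $\sigma(z)=1/\overline y$. So it suffices to show that $G_y$ has no zero in $\C_+$. It has none on $S\cap\overline{\C_+}$, where $\sigma(z)=z$.

Consider a large upper half-disc centred at $0$, with small half-discs around the $a_j$ removed. On the real part of its boundary, $G$ is real and $\im G_y<0$. On the semicircles,
\[
G_y=(1+o(1))\frac{c_j}{z-a_j}\qquad\text{or}\qquad G_y=(1+o(1))\frac{1+c+\rho}{z}.
\]
So on the whole boundary $G_y$ omits the ray $i[0,\infty)$, and its winding number is zero. The function $G_y$ is continuous in the region and holomorphic near each of its zeros. Every zero would contribute positively to the winding number, so there is none.

Finally, $\Theta$ is subharmonic in $\Pi\setminus S$ and tends to $0$ at $\Pi\cap\partial S$. Its upper limit at $\partial\Pi$ is at most $0$, because $|\varphi\circ\sigma|\le1$ and $|\varphi|\to1$. The maximum principle gives \eqref{Theta}.
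\end{proof}

\subsection{Proof of Theorem~\ref{geom} (a) and (b)}

Let $d_\Pi$ be the hyperbolic distance in $\Pi$. Interior points are dense in $S$, so \eqref{Theta} gives
\[
d_\Pi(\sigma(z),z')\le d_\Pi(z,z'),\qquad z\in\Pi,\quad z'\in S\cap\Pi .
\]
Let $z$ lie on the geodesic segment between two points of $S\cap\Pi$. Then $\sigma(z)$ is no farther than $z$ from either endpoint, so $\sigma(z)=z$. By Lemma~\ref{structure}, all but finitely many points of the segment belong to $S$. As $S$ is closed, they all do. This proves convexity. In case (b), $S$ is the union of $\overline{S\cap\C_+}$ and its mirror image, which gives the number of components.

Now let all $a_j\ge0$. The function $\im(zG)$ is harmonic in $\C_+\setminus S$. It vanishes on $S$, at infinity, and on $\R$ away from the charges. Its upper limit at $a_j$ is at most $0$, since $\im(c_ja_j/(z-a_j))\le0$ in $\C_+$. Thus, by \eqref{dH},
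\[
\partial_\theta H(re^{i\theta})=2\im(zG)\le0,\qquad 0<\theta<\pi .
\]
So $H(-|z|)=0$ for every $z\in S\cap\C_+$. This gives infinitely many real points of $S^*$. Hence $S$ meets $\R$ and is connected. \qed

\subsection{Proof of Theorem~\ref{geom} (c)}

If $S$ is connected, the Riemann maps $f$ of its complementary components are rational by (Q1). The function \eqref{residues} equals $(G\circ f)f'$. So $S$ is a rational candidate.

Conversely, let $S'$ be a rational candidate, symmetric in case (b). It is a compact semialgebraic subset of $\D$. It is connected, because its complementary components are simply connected. For the rest of the proof, define $\sigma$ by $\sigma(z)=z$ on $S'$ and $\sigma(f(w))=f(1/\overline w)$ for $w\in\D$, and put $G=\rho\overline\sigma/(1-z\overline\sigma)$.

Then $G$ is continuous away from the charges and equals $\rho\overline z/(1-|z|^2)$ on $S'$. Outside $S'$ it is meromorphic, with simple poles of residue $c_j$ at $a_j$, and $G=(1+c)/z+O(z^{-2})$ at infinity. By Green's formula and Liouville's theorem, \eqref{G} holds for the measure $\mu'$ obtained by putting $S'$ in \eqref{density}. The expansion at infinity shows that $\mu'$ has mass one.

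Let $H$ be the function associated with $\mu'$. By \eqref{dH}, its gradient vanishes on $S'$. Any two points of $S'$ are joined by a piecewise smooth path in $S'$, so we can choose $\ell$ such that $H=0$ on $S'$. It remains to prove that $H\ge0$.

Suppose not. Since $H\to+\infty$ at $\T$ and at the charges in $\D$, it has a negative minimum at a point $z_1$ of some domain $\Omega=f(\D)$. There $\sigma(z_1)=z_1$. In case (b) we may assume $\im z_1\ge0$. The proof of Lemma~\ref{invariance} used only \eqref{G}, the identity $\sigma(z)=z$ on the support, and symmetry. So \eqref{Theta} holds for $S'$, and $\Theta(z_1)=0$.

The function $\Theta$ cannot vanish on an open subset of $\Omega$. Otherwise $\sigma|_\Omega$ would be an anti-M\"obius map fixing $\partial\Omega$, hence a reflection in a circle. As $\Omega$ is not dense, it would be a disc bounded by that circle, and would contain no fixed point.

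The strong maximum principle now excludes $z_1\in\Pi$. So we are in case (b) and $z_1\in\R$. Near $z_1$, the function $\Theta$ is harmonic, zero on $\R$ and negative in $\C_+$. By Hopf's lemma $\partial_y\Theta(z_1)<0$, where $y=\im z$. Since $\log|\varphi|$ vanishes on $\R$ and has negative $y$-derivative there, this means $\partial_y\im\sigma(z_1)>1$. Hence $|\partial\overline\sigma(z_1)|>1$. Differentiating \eqref{dH}, we find
\[
|\partial^2H(z_1)|=\frac{\rho\,|\partial\overline\sigma(z_1)|}{(1-|z_1|^2)^2}>\frac{\rho}{(1-|z_1|^2)^2}=\partial\overline\partial H(z_1).
\]
So $z_1$ is a saddle point, a contradiction. Thus $\mu'$ satisfies \eqref{EL}, and $S'=S$. \qed

\section{Proof of Theorem~\ref{one}}

Part (a) is contained in Lemma~\ref{discs}. In (b) we have $a>1$ by \eqref{standing}. The substitution $z\mapsto(z-1/a)/(1-z/a)$ turns \eqref{energy}, up to an additive constant, into the energy with no charges. The droplet of the latter is $\overline{B(0,1)}$, which proves (b).

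In case (c) we have $a>0$, and $a$ lies in the unbounded component of $\Ch\setminus S$. This is clear for $a\ge1$. For $a<1$ it follows from Lemma~\ref{discs}, because $B(a,c)$ meets the exterior of $\overline{B(0,1+c)}$. By Lemma~\ref{structure}, $\Ch\setminus S$ is a simply connected domain. Write its Riemann map as $F(w)/w$, with $F(0)=R>0$. By symmetry, the preimage $b$ of $a$ is real, and $F(b)=ab$.

Now let $R>0$ and $b\in(-1,1)\setminus\{0\}$ vary, and consider the interpolation problem $F(0)=R$, $F(b)=ab$ with $\kappa=0$. By Lemma~\ref{pick}, it is admissible exactly when $a^2b^2<1$ and
\[
m(R,b)=\frac{(1-Rab)^2-(R/b-a)^2}{1-a^2b^2}>0 .
\]
By Proposition~\ref{entropy}, the largest entropy is then $\log m(R,b)$.

For a solution $F$, let $f=F/w$ and form \eqref{Psi} with $w_0=0$ and $w_1=b$. The proof of Lemma~\ref{compare} still gives $\Psi(0)\ge\rho\Ent(F)$, and now $\Psi(0)=-\ell-(1+c)\log R^2+c\log b^2$. Therefore
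\begin{equation}\label{Phi}
\Phi(R,b):=(1+c)\log R^2-c\log b^2+\rho\log m(R,b)\le-\ell .
\end{equation}
For the Riemann map we have $\Psi(0)=\rho\Ent(F)$. So its parameters maximise $\Phi$, and its $F$ is the solution of largest entropy.

Lemma~\ref{algebra} shows that these parameters are the ones stated in the theorem. In \eqref{bary}, the vector $x$ is then proportional to $(1,-\lambda)$. This gives \eqref{fone}. \qed

\section{Proof of Proposition~\ref{sharp}}

\subsection{Proof of Proposition~\ref{sharp} (a)}

Remove from $\D$ the two discs of radius $1/2$ centred at $\pm1/2$. Two curvilinear triangles remain. Removing the inscribed disc of a triangle replaces it by three triangles. Continue until there are $n$ discs and $2n-2$ triangles.

Dilate this picture by a factor $r<1$. Let $t$ be the total mass of the triangles for the measure $\rho(1-|z|^2)^{-2}d^2z/\pi$. As $r$ goes from $0$ to $1$, $t$ increases continuously from $0$ to $\infty$. Choose $r$ so that $t-1$ is positive and smaller than the mass of each triangle. Define the charges by writing the $n$ discs as $B(a_j,c_j)$. The enclosing disc is then $B(0,t+c)$.

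By Lemma~\ref{discs}, the droplet $\widetilde S$ of $W/t$ is the union of the closed triangles. Let $\widetilde U$ and $\widetilde H$ be $t$ times the functions associated with $W/t$. The same lemma gives $\widetilde H>0$ on $\D\setminus\widetilde S$. The function $v=U-\widetilde U$ is $C^1$ on $\C$ and equals $H-\widetilde H$ in $\D$. It is superharmonic outside $\widetilde S$, nonnegative on $\widetilde S$, and tends to $+\infty$ at infinity. So $v\ge0$ everywhere.

On each of the $n+1$ round components of $\C\setminus\widetilde S$, either $v\equiv0$ or $v>0$. In the second case $v>0$ on the boundary circle too. Indeed, a zero there would be a global minimum at which, by Hopf's lemma, the gradient does not vanish. We have $v>0$ on the unbounded component, and positivity passes through the points of tangency to all the others.

So $H>0$ outside the open triangles. By the choice of $t$, the set $S$ meets every triangle, and thus has at least $2n-2$ components. The complement of the open triangles is connected and contains $a_0,\dots,a_n$. By Lemma~\ref{structure}, $\Ch\setminus S$ is a domain of connectivity exactly $2n-2$. The last assertion follows from Theorem~\ref{main}~(c). \qed

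\subsection{Proof of Proposition~\ref{sharp} (b)}

We first note that, as $t\to\infty$, the droplet $S_t$ of $tW$ satisfies
\begin{equation}\label{concentrate}
\max_{S_t}W\to\min W .
\end{equation}
Indeed, let $\ell_t$ be the Robin constant. Since $|z-\zeta|\le2$ in $\D$, the equality in \eqref{EL} gives $tW\le\ell_t+\log4$ on $S_t$. Let $\nu$ be the uniform probability measure on a small disc around a minimiser of $W$. Integrating the inequality in \eqref{EL} against $\nu$ gives $\ell_t\le C_\nu+t\int W\,d\nu$, with $C_\nu$ independent of $t$. This proves \eqref{concentrate}.

Fix an irrational $\gamma>0$. For $\epsilon,\delta\in(0,1)$ let
\[
W(z)=-\log(1-|z|^2)+2\log|z-1-\epsilon|+(1+\gamma)\log|z+1+\delta| .
\]
Every positive multiple of $W$ has the form \eqref{W} with $n=2$. The minimum of $W$ is $\log\epsilon+O(1)$ on $\{\re z\ge0\}$ and $\gamma\log\delta+O(1)$ on $\{\re z\le0\}$, uniformly in $\epsilon$ and $\delta$.

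Let $E$ be the set of $(\epsilon,\delta)$ such that $S_t\subset\{\re z>0\}$ for all large $t$. By \eqref{concentrate}, there is a constant $C$ such that $(\epsilon,\delta)\in E$ if $\epsilon<\delta^\gamma/C$, and $(\epsilon,\delta)\notin E$ if $\epsilon>C\delta^\gamma$.

Suppose that the set in the proposition is semialgebraic. By the Tarski--Seidenberg theorem, so is the function $\delta\mapsto\sup\{\epsilon:(\epsilon,\delta)\in E\}$. This function is comparable to $\delta^\gamma$ as $\delta\to0$. But a positive semialgebraic function is asymptotic to a multiple of a rational power \cite{BCR98}. This is a contradiction. \qed

\appendix

\section{Algebraic details for a single charge}

\begin{lem}\label{algebra}
In the setting of Theorem~\ref{one}~\textup{(c)}, let $(R,b)$ maximise the function $\Phi$ in \eqref{Phi} over the admissible pairs. Then $R$ and $b$ are given by the formulas of that theorem.
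\end{lem}

\begin{proof}
For $0<b<1$ we have
\[
m(R,b)-m(R,-b)=\frac{4Ra(1/b-b)}{1-a^2b^2}>0 .
\]
So the maximiser has $b>0$. Put $\xi=Rab$, $\eta=R/(ab)$ and $s=a^2b^2=\xi/\eta\in(0,1)$. With $Y=(1-\xi)^2-a^2(\eta-1)^2$, we get
\[
\Phi=\log\xi+T\log\eta-\rho\log(\eta-\xi)+\rho\log Y+\text{const}.
\]
The admissible pairs form an open set, so the maximiser is a critical point. Writing $u=\rho/(\eta-\xi)$, this means
\[
A_1:=\frac1\xi+u=\frac{2\rho(1-\xi)}Y,\qquad A_2:=\frac T\eta-u=\frac{2\rho a^2(\eta-1)}Y .
\]
The right sides give $(1-\xi)A_1-(\eta-1)A_2=2\rho$, which simplifies to
\begin{equation}\label{linear}
\frac1\xi+\frac T\eta=1+\rho+T .
\end{equation}
Multiplying by $\xi=R\sqrt s$, we obtain the formula for $R$. The right sides also give
\[
a^2A_1^2-A_2^2=\frac{4\rho^2a^2}Y=2u\,(a^2A_1+A_2).
\]
Hence $a^2(A_1-u)^2-(A_2+u)^2=(a^2-1)u^2$. After multiplication by $\eta^2$, this is \eqref{quartic}.

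It remains to identify the root. If $a\ge1$, the left side of \eqref{quartic} is strictly decreasing on $(0,1)$, so $s$ is the smallest positive root.

If $a<1$, then $c>0$. Since $b<1$,
\[
m(R,b)\le\frac{(1-Rab)^2-(R-ab)^2}{1-a^2b^2}=1-R^2 .
\]
If $\eta<1$, then $R/a<b$ and $m(R,R/a)=1-R^2$, so $\Phi(R,R/a)>\Phi(R,b)$. Thus $\eta\ge1$. Multiplying \eqref{linear} by $\eta$ now gives $s\le1/(1+\rho)$. The left side of \eqref{quartic} is strictly convex on $(0,1)$ and tends to $+\infty$ at $0$. At $1/(1+\rho)$ it equals $(1+\rho)^2<T^2$. So there is exactly one root in $(0,1/(1+\rho)]$, and it is the smallest positive root.
\end{proof}

\end{document}
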